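\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\G}{\mathbb G^{(k)}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\let\epsilon=\varepsilon
\let\phi=\varphi

\begin{document}
\title{Powers of tight Hamilton cycles from very few random edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge3$, $r\ge2$ and $D=\binom{k+r-2}{k-1}$, and let $H$ be an $n$-vertex $k$-graph with minimum codegree at least $(1-1/D+\alpha)n$. Bedenknecht, Han, Kohayakawa and Mota showed that $H\cup\G(n,p)$ contains the $r$th power of a tight Hamilton cycle with high probability if $p\ge n^{-1/D-\epsilon}$. We prove that $p\ge n^{-1-\epsilon}$ always suffices. If $r$ exceeds an absolute constant, then $n^kp\to\infty$ suffices, that is, any unbounded number of random edges. The latter holds for every $r$ once the codegree is raised by $n/((k+r-1)D)$. For squares of cycles in $3$-graphs of codegree $\delta n$ with $0.735<\delta<3/4$, the threshold is exactly $n^{-3}$.
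\end{abstract}
\maketitle

\section{Introduction}

\subsection{Hamiltonian cycles}
Dirac's theorem needs minimum degree $n/2$ to produce a Hamilton cycle. Bohman, Frieze and Martin~\cite{BFM} found that any linear minimum degree will do after $O(n)$ random edges have been added. Analogues for cycles in hypergraphs were obtained by Krivelevich, Kwan and Sudakov~\cite{KKS}, McDowell and Mycroft~\cite{MM}, and Han and Zhao~\cite{HZ}.

We use the customary notation of this area. A \emph{$k$-graph} is a $k$-uniform hypergraph, and its \emph{minimum codegree} $\delta_{k-1}$ is the least number of edges through a set of $k-1$ vertices. The random $k$-graph $\G(n,p)$ includes each $k$-set independently with probability $p$, and \emph{a.a.s.} means with probability $1-o(1)$ as $n\to\infty$.

\subsection{Powers of Hamilton cycles}
Throughout, we put
\[
h=k+r-1\qquad\text{and}\qquad D=\binom{h-1}{k-1}.
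\]
A $k$-graph contains the \emph{$r$th power of a tight Hamilton cycle} if it has a cyclic vertex ordering in which any $h$ consecutive vertices span a complete $k$-graph. For $k\ge3$ and $r\ge2$, the threshold for this property in $\G(n,p)$ is $n^{-1/D}$, by a result of Parczyk and Person~\cite{PP}. Bedenknecht, Han, Kohayakawa and Mota showed that a dense host saves a small power of~$n$.

\begin{thm}[\cite{BHKM}]\label{thm:old}
Let $k\ge2$, $r\ge1$, $k+r\ge4$ and $\alpha>0$. For some $\epsilon>0$, if an $n$-vertex $k$-graph $H$ satisfies
\begin{equation}\label{eq:deg}
\delta_{k-1}(H)\ge(1-1/D+\alpha)n
\end{equation}
and $p\ge n^{-1/D-\epsilon}$, then a.a.s.\ $H\cup\G(n,p)$ contains the $r$th power of a tight Hamilton cycle.
\end{thm}

They asked whether~\eqref{eq:deg} can be weakened and whether $p$ can be lowered substantially. Chang, Han and Thoma~\cite{CHT} answered the first question: for $k\ge3$ and $r\ge2$, codegree $\alpha n$ is enough at probability $n^{-1/D-\epsilon}$. For graphs, the second was answered by Dudek, Reiher, Ruci\'nski and Schacht~\cite{DRRS}, who showed that $O(n)$ random edges suffice under~\eqref{eq:deg} and that this order is necessary; see also~\cite{NT}. Without random edges, Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS} obtained the cycle from codegree $\big(1-(D+\binom{h-2}{k-2})^{-1}+\alpha\big)n$. For $k=3$ and $r=2$, Bandyopadhyay, Lo and Mycroft~\cite{BLM} lowered this to $(7/9+\alpha)n$.

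We address the second question for hypergraphs, where Theorem~\ref{thm:old} uses about $n^{k-1/D-\epsilon}$ random edges.

\begin{thm}[Main result]\label{main}
There is an absolute constant $r_0$ with the following property. Given $k\ge3$, $r\ge2$ and $\alpha>0$, let $\epsilon>0$ be small enough, and let $H$ be an $n$-vertex $k$-graph satisfying~\eqref{eq:deg}. Then a.a.s.\ $H\cup\G(n,p)$ contains the $r$th power of a tight Hamilton cycle in each of the following cases:
\begin{enumerate}[label=\upshape(\roman*)]
\item $r\ge r_0$ and $n^kp\to\infty$;
\item $\alpha>1/(hD)$ and $n^kp\to\infty$;
\item $p\ge n^{-1-\epsilon}$.
\end{enumerate}
\end{thm}

If $n^kp$ is bounded, then $\G(n,p)$ is empty with probability bounded away from zero. So the condition on $p$ in (i) and (ii) is best possible for any sequence of hosts that do not contain the cycle already. Part (ii) covers, for every $k$ and $r$, all but a $1/h$ fraction of the range $0<\alpha<1/D$. We do not know whether $r_0=2$ works in (i); the value from our proof is very large.

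Parts (i) and (ii) come from a dichotomy. A \emph{perfect fractional tiling} by a family of sets assigns non-negative numbers to these sets, with sum $1$ at every vertex. Let $\tau=\tau(k,r)$ be the infimum of those $\delta$ for which every large $k$-graph with $\delta_{k-1}\ge\delta n$ has a perfect fractional tiling by complete subgraphs on $h$ vertices.

\begin{thm}\label{thm:dich}
Let $k\ge3$, $r\ge2$ and $\delta>1-1/D$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $\delta>\tau$, $\delta_{k-1}(H)\ge\delta n$ and $n^kp\to\infty$, then a.a.s.\ $H\cup\G(n,p)$ contains the $r$th power of a tight Hamilton cycle.
\item If $\delta<\tau$, then there are arbitrarily large $H$ with $\delta_{k-1}(H)\ge\delta n$ to which $\Omega(n)$ edges must be added before this cycle appears.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:tau}
For $k\ge3$ and $r\ge2$ we have $\tau\le1-1/D+1/(hD)$. If $r\ge r_0$, then $\tau\le1-1/D$. Moreover, $\tau(3,2)\le0.735$.
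\end{thm}

For $k\ge6$ and $h\ge(3+\sqrt5)k/2$, the bound $1-1/D$ is contained in a theorem of Lo and Markstr\"om~\cite{LM} on clique factors, which we do not use. Most of our effort goes into the case in which $k$ is not small compared with $r$.

For $4\mid n$, Pikhurko~\cite{Pik} constructed $3$-graphs of codegree $3n/4-O(1)$ that have no $K_4^{(3)}$-factor, and hence no square of a tight Hamilton cycle. This gives a range in which the random edges are really needed.

\begin{cor}
Let $0.735<\delta<3/4$. The threshold for the square of a tight Hamilton cycle in randomly perturbed $3$-graphs of minimum codegree at least $\delta n$, with $4\mid n$, is $p=n^{-3}$.
\end{cor}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Following Lang~\cite{Lang} and Lang and Sanhueza-Matamala~\cite{LS}, we build connections and absorbers inside blow-ups of small subgraphs that inherit the degree condition. The use of lattices and of Farkas' lemma goes back to Keevash and Mycroft~\cite{KM}. The new point in Theorem~\ref{thm:dich} is that, under~\eqref{eq:deg}, a connection or an absorber needs only \emph{pairwise disjoint} random edges.

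Section~\ref{sec:tools} collects tools, and Section~\ref{sec:til} proves Theorem~\ref{thm:tau}. The Connecting and Absorbing Lemmas are in Section~\ref{sec:abs}. They are combined in Section~\ref{sec:proof}, and Section~\ref{sec:rem} discusses what remains open. We assume $k\ge3$ and $r\ge2$ from now on, and ignore rounding where it is immaterial.

\section{Subgraphs of random and of dense hypergraphs}\label{sec:tools}

We write $a\ll b$ if $a>0$ is sufficiently small in terms of $b$, and $S+v$ for $S\cup\{v\}$. The number $n$ is always large. In a $k$-graph, a $k$-set is \emph{bad} if it is not an edge. An \emph{$s$-clique} is an $s$-set with no bad subset. For a clique $S$, let $N(S)$ be the set of $v\notin S$ for which $S+v$ is a clique. An $n$-vertex $k$-graph is \emph{$d$-dense} if $\delta_{k-1}\ge(1-d)n$. In that case every $s$-clique satisfies
\begin{equation}\label{eq:greedy}
|N(S)|\ge n-s-\binom s{k-1}dn.
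\end{equation}
A \emph{path} is a sequence of at least $h$ distinct vertices in which any $h$ consecutive ones form a clique. Its \emph{ends} are its first and its last $h-1$ vertices, in order.

For a $k$-graph $F$, let $\Phi_F$ be the minimum of $n^{v(F')}p^{e(F')}$ over the subgraphs $F'$ with at least one edge. Janson's inequality and \cite[Proposition~2.1]{BHKM} give the following.

\begin{lemma}\label{lm:janson}
Fix $c>0$ and a $k$-graph $F$ on $[b]$ with at least one edge. Given $cn^b$ ordered $b$-sets, the probability that none spans a labelled copy of $F$ in $\G(n,p)$ is $\exp(-\Omega(\Phi_F))$.
\end{lemma}

A \emph{request} consists of a matching $F$ on $[b]$, that is, a possibly empty set of disjoint $k$-sets, and a family of at least $cn^b$ ordered $b$-sets. Here $b$ and $1/c$ are bounded independently of $n$. The request is \emph{granted} by exhibiting a member that spans $F$ in the random $k$-graph.

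\begin{lemma}\label{lm:req}
Suppose that $N$ is constant and $n^kp\to\infty$, or that $N=n$ and $p\ge n^{-3/2}$. Then a.a.s.\ $N$ successive requests can be granted in $\G(n,p)$, even if each depends on the earlier answers.
\end{lemma}

\begin{proof}
We may assume that $\G(n,p)$ contains $N$ independent copies of $\G(n,p/N)$, and use one per request. In each copy a non-empty matching has $\Phi_F\ge n^kp/N$. Hence the failure probability is at most $N\exp(-\Omega(n^kp/N))=o(1)$.
\end{proof}

Let $\cA$ be a family of ordered $m$-sets in an $n$-set. A \emph{$t$-box} is a tuple $(U_1,\dots,U_m)$ of disjoint $t$-sets with $U_1\times\dots\times U_m\subseteq\cA$. An \emph{extension} of it is a tuple $(z_1,\dots,z_m)$ such that $(U_1+z_1,\dots,U_m+z_m)$ is a $(t+1)$-box.

\begin{lemma}\label{lm:box}
If $|\cA|\ge cn^m$ and $c'\ll c,1/m,1/t$, then at least $c'n^{mt}$ of the $t$-boxes have at least $c'n^m$ extensions each.
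\end{lemma}

\begin{proof}
By supersaturation~\cite{ES}, or by $m$ applications of Jensen's inequality, the number of $(t+1)$-boxes is $\Omega(n^{m(t+1)})$. Now average over the $t$-boxes.
\end{proof}

The last tool is from~\cite{RRS}.

\begin{lemma}\label{lm:long}
Let $V_1,\dots,V_h$ be disjoint sets in an $n$-vertex $k$-graph, and suppose that $cn^h$ tuples in $V_1\times\dots\times V_h$ are cliques. For each $1\le t\le cn/(2h)$ there is a path consisting of $t$ vertices from each $V_i$.
\end{lemma}

\begin{proof}
While some $(h-1)$-set lies in at least one but fewer than $cn/(2h)$ of the tuples, delete these tuples. At most $cn^h/2$ are deleted. Among the others, build the path greedily, visiting $V_1,\dots,V_h$ cyclically.
\end{proof}

\section{Fractional clique tilings}\label{sec:til}

Theorem~\ref{thm:tau} follows from Lemmas~\ref{lm:easy}, \ref{lm:32} and~\ref{lm:hard} below.

\subsection{Light cliques}
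Given real vertex weights $w$, call an $h$-set \emph{light} if its weight is at most $h$ times the average vertex weight. By Farkas' lemma, a family of $h$-sets has a perfect fractional tiling if it has a light member for every $w$. The tiling can be taken rational.

Sort the vertices by increasing weight and give the $i$th one the \emph{position} $(i-1)/n$. Then $w$ becomes a non-decreasing step function on $[0,1)$, with average $\int w$. A set $\{v_1,\dots,v_h\}$ is light if each $v_i$ has position at most $(i-1)/h$. Note that
\begin{equation}\label{eq:binom}
\frac1D\binom s{k-1}\le\Big(\frac s{h-1}\Big)^2\qquad(0\le s\le h-1),
\end{equation}
and that the right side is at most $s/h$ if $s\le h-2$. So by~\eqref{eq:greedy}, in a large $d$-dense $k$-graph with $d<1/D$, we can greedily choose a clique $v_1,\dots,v_{h-1}$ in which $v_i$ has position at most $(i-1)/h$. We call it the \emph{greedy clique}.

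\begin{lemma}\label{lm:easy}
If $d<1/D$, then every large $d$-dense $k$-graph has a perfect fractional tiling by $h$-sets with at most one bad subset. If $d<(1-1/h)/D$, it has one by $h$-cliques.
\end{lemma}

\begin{proof}
At most $Ddn/2<n/2$ vertices form two or more bad sets with the greedy clique, and at most $Ddn$ form one or more. In either case there is a suitable $v_h$ of position at most $(h-1)/h$.
\end{proof}

The next proof is a count on five vertices, in the spirit of Chung and Lu~\cite{CL}.

\begin{lemma}\label{lm:32}
Every large $0.265$-dense $3$-graph has a perfect fractional tiling by $4$-cliques.
\end{lemma}

\begin{proof}
Fix $w$ and let $1/n\ll1/N\ll1/N'\ll1$. Let $X$ consist of the first $N$ vertices, and $Z$ of the other vertices of position at most $3/4$. For $z\in Z$, let $G_z$ be the graph of pairs in $X$ that form a bad set with $z$. For a triple $T\subseteq X$, let $f_z(T)$ be the least number of vertices meeting all pairs of $T$ that are \emph{not} in $G_z$, and put $f(T)=\sum_zf_z(T)$.

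If $T$ spans $i$ edges of $G_z$, then $f_z(T)\ge2-i+\frac13\binom i2$. Let $X'\subseteq X$ have size $N'$, and let $c_z$ be the density of $G_z[X']$. By Cauchy--Schwarz applied to the degrees, the average of $f_z(T)$ over $T\subseteq X'$ is at least $2-3c_z+c_z^2-O(1/N')$. This is convex and decreasing in $c_z$, and the average of $c_z$ is at most $0.265/0.75+o(1)$. Hence some $T\subseteq X'$ has $f(T)\ge0.798n$. By Ramsey's theorem we can choose $X'$ so that all its triples do.

Some $y\in Z$ of position at most $0.54$ has $c_y<0.495$. By Mantel's theorem, some triple $T\subseteq X'$ spans no edge of $G_y$. At most $0.795n$ pairs $(x,z)\in T\times Z$ make $xyz$ bad. So for some $z\ne y$, fewer than $f_z(T)$ vertices $x\in T$ make $xyz$ bad. This gives a clique $xx'yz$ with $x,x'\in T$.

Its positions are at most $o(1),o(1),0.54,0.75$. By~\eqref{eq:greedy} there is also a clique with positions at most $0,o(1),0.27,0.8$. The $i$th smallest of these eight numbers is at most $(i-1)/8$, so one of the two cliques is light.
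\end{proof}

\begin{lemma}\label{lm:hard}
There is an absolute $r_0$ such that, for $r\ge r_0$ and $d_0<1/D$, every large $d_0$-dense $k$-graph has a perfect fractional tiling by $h$-cliques.
\end{lemma}

The proof occupies the rest of this section. Suppose that there are arbitrarily large weighted $d_0$-dense $k$-graphs with no light $h$-clique. We first normalize the weights, using parameters $u\le h-2$ and $L\le h/2$ to be chosen later.

Let $U$ consist of the first $u$ vertices of the greedy clique, so that $w(U)\le h\int_0^{u/h}w$. Add a constant to $w$ so that $w(u/h)=0$, and let $w^+=\max\{w,0\}$. Since $U$ lies in an $h$-clique, which is not light, $w^+$ is not identically zero. Put $\omega=w^+/(h\int w^+)$. Then $\omega$ vanishes on $U$, $\int\omega=1/h$, and
\begin{equation}\label{eq:heavy}
\omega(Q)>1\quad\text{for every $h$-clique }Q\supseteq U.
\end{equation}
From now on weight refers to $\omega$. Let $Z$ be the set of vertices of position at most $1-L/h$. On $Z$, the weight is at most $1/L$ and has average at most $1/h$. Put
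\[
\sigma=2L/h\qquad\text{and}\qquad d=(1+\sigma)/D.
\]
Every $(k-1)$-set forms a bad set with at most $d|Z|$ vertices of $Z$.

\subsection{The case $h\ge Ck$}
Choose absolute constants $1/C\ll1/L\ll\phi\ll1$ and suppose that $h\ge Ck$. Let $s$ be the largest integer with $\binom s{k-1}\le\phi D$. By~\eqref{eq:binom} we have $s\ge\sqrt\phi\,h/2$. This is much larger than $k$, so
\[
M:=\binom s{k-1}d\in[\phi/2,2\phi].
\]
Put $u=\lceil10\phi h\rceil$ and $t=s-u$. Then $(u+k)/s\le30\sqrt\phi$.

Let $v_1,\dots,v_t,z$ be independent uniform vertices of $Z$, and let $S=U\cup\{v_1,\dots,v_t\}$. Coincidences among them have probability $o(1)$, also under the conditionings below, and we ignore them. We treat the $v_i$ and $z$ as symbols, so that we can speak of a fixed subset of $S+z$. For $J\subseteq S\setminus U$, let $\cC_J$ be the event that $S\setminus J$ is a clique. For $v\in J$,
\begin{equation}\label{eq:ratio}
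\PP(\cC_{J-v})\ge(1-M)\PP(\cC_J).
\end{equation}
The \emph{waste} of a clique $S$ is $M-\PP_z(S+z\text{ is not a clique})$. It lies in $[0,M]$.

\begin{claim}
Conditionally on $\cC_\emptyset$, the expected waste is at least $M^2/10$.
\end{claim}

\begin{proof}
Order the $(k-1)$-subsets $A$ of $S$, and call $A\setminus U$ the \emph{trace} of $A$. Say that $A$ is \emph{active} if $A+z$ is bad and no earlier set with the same trace has this property. This depends only on $z$ and the vertices in the trace. If $m$ counts the active sets, then the expected waste is $(M-\E m)+\E(m-1)^+$. Each set is active with probability at most $d$. We may thus assume that nine tenths of the sets are active with probability at least $0.9d$, given $\cC_\emptyset$, since otherwise $M-\E m\ge M/100$.

For independent uniform $A,A'$, the quantity $2(k-1)-|(A\triangle A')\setminus U|$ has mean at most $2(k-1)(u+k)/s$. By Markov's inequality it is at least $k-2$ with probability at most $4(u+k)/s$. So for at least half of the ordered pairs $(A,A')$, both sets are active with probability at least $0.9d$, and
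\begin{equation}\label{eq:far}
|(A\triangle A')\setminus U|>k.
\end{equation}
Fix such a pair. Choose $x\in A\setminus(A'\cup U)$ and $x'\in A'\setminus(A\cup U)$, and let $\PP'=\PP(\,\cdot\mid\cC_{\{x,x'\}})$. By~\eqref{eq:ratio}, each of $A,A'$ is active with $\PP'$-probability at least $0.8d$. Given all vertices except $x$ and $x'$, these two events are independent, with probabilities $a,a'\le d$. As $aa'\ge d(a+a'-d)$, both occur with $\PP'$-probability at least $0.6d^2$.

Let $e\subseteq S+z$ be a $k$-set that meets $\{x,x',z\}$ and such that $e\setminus U$ differs from $(A+z)\setminus U$ and from $(A'+z)\setminus U$. We can order $e$, $A+z$, $A'+z$ so that each contains a random vertex lying in no earlier one. Indeed, by~\eqref{eq:far}, $e$ misses a random vertex of $A\triangle A'$, say one in $A'$, and we put $A'+z$ last. The other two sets have distinct non-empty sets of random vertices. Exposing the three chosen vertices last, in this order, and using~\eqref{eq:ratio}, we see that all three sets are bad with $\PP'$-probability at most $(1-M)^{-3}d^3\le2d^3$.

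There are at most $3M/d$ such sets $e$. Hence, with $\PP'$-probability at least $0.6d^2-6Md^2\ge d^2/2$, the set $S$ is a clique and the active sets are exactly $A$ and $A'$. Conditioning on $\cC_\emptyset$ only increases this probability. Summing over unordered pairs gives $\PP(m=2\mid\cC_\emptyset)\ge M^2/8$.
\end{proof}

Condition on $\cC_\emptyset$. Given the other vertices, $v_i$ is uniform on at least $(1-2\phi)|Z|$ vertices of $Z$. So its expected weight given $v_1,\dots,v_{i-1}$ is at most $1/((1-2\phi)h)$. The associated martingale has variance at most $\sum_i\E\,\omega(v_i)^2\le1/L$. By Chebyshev's inequality,
\begin{equation}\label{eq:wS}
\omega(S)\le\frac t{(1-2\phi)h}+\phi
\end{equation}
fails with probability at most $1/(L\phi^2)$. By the claim, the waste is at least $M^2/20$ with probability at least $M/20$. Fix $S$ with both properties.

Extend $S$ greedily to an $(h-1)$-clique $S'$, and put $\Delta=(1-\phi)/(h-1-s)$. The vertex added to an $\ell$-clique has position at most $\binom\ell{k-1}/D\le\phi+(\ell-s)\Delta$, by convexity. So the added vertices have total weight at most $\Delta^{-1}\int\omega=(h-1-s)/((1-\phi)h)$. Moreover,
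\[
\PP_z(S'+z\text{ is not a clique})\le Dd-M^2/20<1.
\]
Together with~\eqref{eq:wS}, this gives an $h$-clique containing $U$ of weight at most $(1-10\phi)/(1-2\phi)+\phi+1/L<1$, contrary to~\eqref{eq:heavy}.

\subsection{The case $h<Ck$}
Keep $C$, and let $j=r-1=h-k$ be large in terms of $C$. Then $h$ and $k$ are large too. Here all implied constants, and $c_1,c_2,c_3$, depend only on $C$. The plan is to find two vertices that behave alike when cliques are extended, and to show that~\eqref{eq:heavy} leaves no room for such a pair. Put
\[
c_1=\prod_{i\ge1}\Big(1-\Big(1-\frac1{3C}\Big)^i\Big),\quad\theta=\frac1{10C},\quad L=\frac2{c_1\theta^2},\quad u=\lfloor k/2\rfloor,\quad t=h-1-u.
\]
Then $\sigma=O(1/h)$ and $h/2-1\le t\le(1-5\theta)h$. Let $\rho=j/(h-1)$ and $q_\ell=\binom\ell{k-1}d$. We have
\begin{equation}\label{eq:q}
q_{h-2}=(1+\sigma)\rho\le1-\frac1{3C},\qquad q_\ell\le(1+\sigma)\rho^{h-1-\ell}\ \ (\ell<h),\qquad\prod_{\ell\le h-2}(1-q_\ell)\ge c_1.
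\end{equation}

We first pass to a limit. Sample $v_1,v_2,\dots$ independently from $Z$. For each $A\subseteq\mathbb N$ with $1\le|A|\le k$, record which subsets of $U$ form a bad set with $\{v_i:i\in A\}$. For $A=\{i\}$, also record $\omega(v_i)$. The records lie in a compact space, so their joint law converges weakly along a subsequence of our $k$-graphs. The limit is a random weighted $k$-graph on $U\cup\mathbb N$ whose law is invariant under permutations of $\mathbb N$.

The Aldous--Hoover--Kallenberg theorem (see~\cite{Aus} or \cite[Chapter~7]{Kal}) says that such a law can be realized as follows. There are independent uniform variables $\xi_B\in[0,1]$, indexed by the finite sets $B\subseteq\mathbb N$, and the record of $A$ is $f_{|A|}((\xi_B)_{B\subseteq A})$, where $f_{|A|}$ is measurable and invariant under permutations of $A$. Write $\E_z$ and $\PP_z$ for integration over all $\xi_B$ with $z\in B$. Almost surely:
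\begin{enumerate}[label=(L\arabic*)]
\item $\PP_z(A+z\text{ is bad})\le d$ for each $(k-1)$-set $A$ and $z\in\mathbb N\setminus A$;
\item $0\le\omega(z)\le1/L$ and $\E_z\omega(z)\le1/h$;
\item every $h$-clique containing $U$ has weight at least $1$.
\end{enumerate}
Indeed, the failure of (L3) is an open event. For (L1) and (L2), Hoeffding's bound on averages over many indices $z$ is uniform in $n$. It therefore passes to the limit, where the law of large numbers applies. We fix a typical value of $\xi_\emptyset$ and ignore null sets.

Let $i_0$ be a large constant, to be chosen in terms of $C$. Suppose that $S\supseteq U$ is a clique with $h-i_0-2\le|S|\le h-1$ and $\omega(S)\le1-\theta$. For every family $\cA$ of $(k-1)$-subsets of $S$,
\begin{equation}\label{eq:star}
\PP_z\big(S+z\text{ has a bad set, and all its bad sets are $A+z$ with }A\in\cA\big)\ge|\cA|d-\sigma.
\end{equation}
To see this, note that a new vertex extends a clique of size at most $h-2$ with probability at least $1/(3C)$, and has weight above $6C/h$ with probability at most $1/(6C)$. So, with positive probability, $S$ extends to an $(h-1)$-clique of weight at most $1-\theta/2$. By (L2) and (L3), almost every $z$ forms a bad set with this clique. The sets outside $\cA$ account for probability at most $(D-|\cA|)d=1+\sigma-|\cA|d$. This proves~\eqref{eq:star}.

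Let $I=[t]$, so that $|U\cup I|=h-1$. Write $\chi(J)$ for the indicator that $U\cup J$ is a clique, and $\Lambda_J$ for the indicator that $\omega(J)\le1-4\theta$. Let $P_{xy}$ integrate out those $\xi_B$ with $\{x,y\}\subseteq B$. These operators are commuting orthogonal projections in $L^2$. The first claim is a stability form of the Cauchy--Schwarz step in de Caen's bound~\cite{dC}.

\begin{claim}\label{cl:inf}
For distinct $x,y\in I$ and $J=I-x-y$, we have $\|\Lambda_J(\chi(I)-P_{xy}\chi(I))\|_2^2=O(1/h)$.
\end{claim}

\begin{proof}
Let $z\notin I$ and $f=\binom{h-3}{k-2}d\ge\rho/(2C)$. Put
\[
g(x,y)=\chi(J+x)\chi(J+y)\big(1-\chi(J+x+y)\big),\qquad\hat g=f^{-1}\E_z[g(x,z)g(y,z)],
\]
and abbreviate $g=g(x,y)$. By (L1), $\deg(z):=\E_xg(x,z)\le f$, and likewise $0\le\hat g\le1$. If $\Lambda_J=1$, then $\deg(z)$ is zero or, by~\eqref{eq:star}, at least $f-\sigma$. Thus
\begin{equation}\label{eq:ghat}
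\E[\Lambda_J\hat g]=f^{-1}\E[\Lambda_J\deg(z)^2]\ge\E[\Lambda_Jg]-\sigma.
\end{equation}

Suppose that $U\cup I$ is a clique of weight at most $1-\theta$, and let $m$ count the bad sets in $(U\cup I)+z$. Then $m\ge1$ and $\E_z(m-1)\le\sigma$. Each bad set misses exactly $j$ vertices of $U\cup I$. If $g(x,z)g(y,z)=1$, then $x$ and $y$ are missed by two different bad sets. After discarding one fixed bad set, one of $x,y$ is still missed by one of the other $m-1$. So this happens for at most $2(m-1)j(t-1)$ ordered pairs $(x,y)$. By symmetry,
\[
\E[\Lambda_J\hat g(1-g)]=f^{-1}\E[\Lambda_J\chi(I)g(x,z)g(y,z)]\le\frac{2j\sigma}{tf}=O(1/h).
\]
Since $|g-\hat g|=g-\hat g+2\hat g(1-g)$, this and~\eqref{eq:ghat} give $\E[\Lambda_J(g-\hat g)^2]=O(1/h)$. Finally, $\chi(I)=\chi(J+x)\chi(J+y)-g$, while $\Lambda_J$ and $\chi(J+x)\chi(J+y)-\hat g$ do not depend on the variables that $P_{xy}$ integrates out.
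\end{proof}

Fix $x\in I$ and let $\psi=\Lambda_{I-x}(\chi(I)-\E_x\chi(I))$. For $Y\subseteq I-x$, put $P_Y=\prod_{y\in Y}P_{xy}$.

\begin{claim}\label{cl:twin}
Some $Y\subseteq I-x$ with $|Y|=j+1$ satisfies $\|P_Y\psi\|_2^2\ge c_3\rho$, where $c_3>0$ does not depend on $i_0$.
\end{claim}

\begin{proof}
By~\eqref{eq:q}, $\PP(\chi(I-x)=1)\ge c_1$. By Chebyshev's inequality, $\PP(\Lambda_{I-x}=0)\le1/(L\theta^2)=c_1/2$. When $\Lambda_{I-x}\chi(I-x)=1$, (L1) and~\eqref{eq:star} give $q_{h-2}-\sigma\le\PP_x(\chi(I)=0)\le q_{h-2}$. As $\sigma=O(\rho/j)$, we obtain $\|\psi\|_2^2\ge c_2\rho$.

Take the Hoeffding decomposition $\psi=\sum_\cB\psi_\cB$. Here $\cB$ runs over the families of non-empty subsets of $I$, and $\psi_\cB$ depends only on $(\xi_B)_{B\in\cB}$ and has mean zero in each of these variables. The terms are orthogonal. Let $N_\cB$ be the set of $y\ne x$ such that some $B\in\cB$ contains $x$ and $y$. Then $P_Y$ keeps exactly the terms with $N_\cB\cap Y=\emptyset$. By Claim~\ref{cl:inf},
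\[
\sum_\cB|N_\cB|\,\|\psi_\cB\|_2^2=\sum_{y\in I-x}\|\psi-P_{xy}\psi\|_2^2=O(1).
\]
So the terms with $|N_\cB|=O(1/\rho)=O(h/j)$ carry half of $\|\psi\|_2^2$. We have $|I-x|-j=k-2-u\ge h/(3C)$. Hence a uniformly random $Y$ of size $j+1$ avoids such a set $N_\cB$ with probability at least $(1-O(1/j))^{j+1}=\Omega(1)$.
\end{proof}

Fix this $Y$ and let $W=I\setminus(Y+x)$, so that $|U\cup W|=k-3$. Group the variables as
\[
\zeta=(\xi_B)_{B\subseteq W},\qquad a=(\xi_{B+x})_{B\subseteq W},\qquad\eta=(\xi_B)_{B\subseteq W\cup Y,\ B\cap Y\ne\emptyset}.
\]
Then $F=P_Y\chi(I)$ is a function of $(\zeta,a,\eta)$, and its average over $a$ is $\bar F=\E_x\chi(I)$. Split $Y=Y_0\cup Y_1$ with $|Y_1|=i_0$, and put $\Lambda=\Lambda_{W\cup Y_0}\ge\Lambda_{I-x}$. Claim~\ref{cl:twin} gives
\begin{equation}\label{eq:gap}
\E[\Lambda\bar F(1-\bar F)]-\E[\Lambda F(1-F)]=\E[\Lambda(F-\bar F)^2]\ge c_3\rho.
\end{equation}
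We now estimate the two terms on the left. Put
\[
\ell_0=h-i_0,\qquad\kappa=q_{h-2}\prod_{\ell=\ell_0}^{h-2}(1-q_\ell),\qquad\gamma=\rho^{i_0}+i_0/h.
\]
The implied constants below do not depend on $i_0$. We expose the vertices of $Y_1$ one at a time. Their total weight exceeds $\theta$ with probability $O(i_0/h)$. Until it does, and provided $\Lambda=1$, all cliques below have weight at most $1-\theta$, so that~\eqref{eq:star} applies.

By~\eqref{eq:star}, an $\ell$-clique remains a clique after the next vertex with probability at most $1-q_\ell+\sigma$. If we reach the $(h-2)$-clique $U\cup W\cup Y$, then $\bar F(1-\bar F)\le q_{h-2}(1-q_{h-2})+\sigma$, and otherwise $\bar F=0$. Therefore
\begin{equation}\label{eq:upper}
\E[\Lambda\bar F(1-\bar F)]\le\kappa\,\E\Lambda+O(\gamma).
\end{equation}

Next take an index $x'\notin I$, put $a'=(\xi_{B+x'})_{B\subseteq W}$, and condition on $\zeta,a,a'$. The set $U\cup W\cup\{x,x'\}$ has $k-1$ vertices, so it is a clique whatever $a$ and $a'$ are. Adding $Y_0$ gives an $\ell_0$-clique, except with probability at most $\sum_{\ell<\ell_0}q_\ell=O(\gamma)$. For $\ell_0\le\ell\le h-1$, consider the following course of the exposure of $Y_1$:
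\begin{itemize}
\item the clique grows to size $\ell$;
\item the next vertex creates bad sets, all of which contain $x'$ and avoid $x$;
\item after $x'$ is deleted, the resulting $\ell$-clique grows to size $h-1$.
\end{itemize}
These events are disjoint for different $\ell$, and each implies $\chi(I)=1$ and $\chi(I-x+x')=0$. By~\eqref{eq:star}, the middle step has probability at least $\binom{\ell-2}{k-2}d-\sigma=q_{\ell-1}-q_{\ell-2}-\sigma$. By (L1), the other steps contribute a factor of at least $\prod_{i=\ell_0}^{h-2}(1-q_i)$. The sum over $\ell$ telescopes, and $q_{\ell_0-2}=O(\gamma)$. Also, $\chi(I)$ and $\chi(I-x+x')$ are independent given $\zeta,a,a',\eta$. Hence, for almost all $\zeta,a,a'$,
\begin{equation}\label{eq:lower}
\E_\eta\big[\Lambda F(\zeta,a,\eta)(1-F(\zeta,a',\eta))\big]\ge\kappa\,\E_\eta\Lambda-O(\gamma).
\end{equation}

Fix $\zeta$, and let $\nu$ be the law of $F(\zeta,a,\cdot)$ in the separable space $L^2(\eta)$. The left side of~\eqref{eq:lower} is a continuous function of two points of this space. So the inequality holds on all of $\operatorname{supp}\nu\times\operatorname{supp}\nu$, including the diagonal. We may therefore put $a'=a$ and integrate, which gives $\E[\Lambda F(1-F)]\ge\kappa\,\E\Lambda-O(\gamma)$. With~\eqref{eq:gap} and~\eqref{eq:upper}, we obtain
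\[
c_3=O(\gamma/\rho)=O\Big(\Big(1-\frac1{3C}\Big)^{i_0-1}+\frac{i_0}j\Big).
\]
This is false when $i_0$ and then $j$ are large in terms of $C$. Since $C$ is absolute, Lemma~\ref{lm:hard} follows.\qed

\section{The Connecting and Absorbing Lemmas}\label{sec:abs}

Fix $\delta>1-1/D$ and a $k$-graph $H$ on an $n$-set $V$ with $\delta_{k-1}(H)\ge\delta n$. We treat two cases together.
\begin{description}
\item[Case A] $\delta>\tau$ and $n^kp\to\infty$. A \emph{tile} is an $h$-clique.
\item[Case B] $p=\Omega(n^{-1-\epsilon})$ for a small $\epsilon<1/2$. A \emph{tile} is an $h$-set with at most one bad subset.
\end{description}
Choose $d$ and $\alpha>0$ so that $H$ is $(d-3\alpha)$-dense, $Dd\le1-2\alpha$, and, in Case A, $1-d>\tau$. All constants may depend on $k,r,d,\alpha$.

A \emph{template} is a $d$-dense $k$-graph on $[m]$, where $m\ge m_0$ and $m_0$ is a large constant. By Lemma~\ref{lm:easy} and the definition of $\tau$, every template has a perfect fractional tiling by tiles, and still has one after a vertex is deleted.

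A set $W\subseteq V$ is \emph{rich} if each $(k-1)$-subset of $V$ forms a bad set with at most $(d-\alpha)|W|$ vertices of $W$. Every set of at least $(1-\alpha)n$ vertices is rich. By Chernoff's inequality, a random $m$-tuple from a rich set of linear size induces a template with probability close to $1$ when $m$ is large. This remains true if up to $2h$ distinct entries are prescribed.

\subsection{The Connecting Lemma}
Let $R$ be a template and $T$ an ordered $(h-2)$-clique in it. For distinct $x,y\in N(T)$, let $\mu(x,y)$ count the bad sets in $T+x+y$; all of them contain $x$ and $y$. Put $\mu(x,x)=2$. Since $D=\binom{h-2}{k-2}+\binom{h-2}{k-1}$, inequality~\eqref{eq:greedy} gives
\[
\sum_{y\in N(T)}\mu(x,y)\le\binom{h-2}{k-2}dm+2<|N(T)|.
\]
Consequently,
\begin{equation}\label{eq:key}
|\{y:\mu(x,y)\ge2\}|<|\{y:\mu(x,y)=0\}|=|N(T+x)|.
\end{equation}
In particular, $\mu(x,y)\le1$ for more than half of the $y\in N(T)$.

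Let $\Gamma$ be the digraph on the ordered $(h-1)$-cliques of $R$, called \emph{states}, with an arc from $(x,T)$ to $(T,y)$ whenever $\mu(x,y)\le1$.

\begin{lemma}\label{lm:strong}
The digraph $\Gamma$ is strongly connected.
\end{lemma}

\begin{proof}
Let $\cS$ be the set of states reachable from a given state. In a cyclic ordering of an $h$-clique $Q$, the $h$ intervals of length $h-1$ form a directed cycle of $\Gamma$. Say that the ordering is in $\cS$ if these states are.

Suppose that the cyclic ordering $(T,y,x)$ is in $\cS$ and $|N(Q-y)|\le|N(Q-x)|$. By~\eqref{eq:key}, some $v\in N(T+y)$ has $\mu(x,v)\le1$. From $(x,T)$ we reach $(T,v)$, and then $(y,T)$ by going round the clique $(T,v,y)$. So the cyclic ordering $(T,x,y)$ is in $\cS$.

Rank the vertices $v\in Q$ by $|N(Q-v)|$, breaking ties arbitrarily. We have shown that a vertex may overtake its successor if the latter has higher rank. These moves lead to every cyclic ordering: the lowest vertex can move anywhere, and the others can be rearranged by induction, with the lowest one moved on whenever it is in the way. Hence $\cS$ contains all orderings of an $(h-1)$-clique or none.

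For each $T$, the graph on $N(T)$ of pairs with $\mu\le1$ is connected, as its degrees exceed $|N(T)|/2$. So $\cS$ contains all or none of the $(h-1)$-cliques containing $T$. We extend this to smaller cliques $U$ by downward induction. If $|U|\le h-3$ and $x,y\in N(U)$, then $U+x+y$ has at most $D$ subsets of size $k-1$. So there is $z\in N(U+x)\cap N(U+y)$. Both $U+x+z$ and $U+y+z$ lie in $(h-1)$-cliques, and the induction hypothesis for $U+x$, $U+z$ and $U+y$ gives the statement for $U$. The case $U=\emptyset$ is the lemma.
\end{proof}

A directed walk in $\Gamma$ determines a \emph{word} on $[m]$. Begin with its first state. For an arc from $(x,T)$ to $(T,y)$ with $\mu(x,y)=0$, append $y$. If $\mu(x,y)=1$, append
\begin{equation}\label{eq:pad}
z,\ x,\ T,\ y,\ z',\ T,\ y,
\end{equation}
where $z\in N(T+x)$ and $z'\in N(T+y)$ are fixed for this arc. The word ends with the last state, and any $h$ consecutive letters are distinct. A \emph{defect} is a set of $k$ places, among $h$ consecutive ones, whose letters form a bad set. There is exactly one defect for each use of~\eqref{eq:pad}, inside its segment $x,T,y$. So the defects are pairwise disjoint and avoid the first and last $h-1$ places.

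Suppose that $U_1,\dots,U_m\subseteq V$ are disjoint and every tuple in their product induces the labelled $k$-graph $R$. A \emph{lift} of a word replaces each letter $i$ by a vertex of $U_i$, using no vertex twice. It becomes a path once the matching given by the defects is added to $H$.

\begin{lemma}[Connecting Lemma]\label{lm:conn}
There is a constant $b$ with the following property for every fixed $\gamma>0$. Let $W$ be rich with $|W|\ge\gamma n$, and let $P,P'$ be disjoint paths outside $W$ in some supergraph of $H$. Then there is a request in $W$, with members of size at most $b$, such that for each member $C$ the sequence $PCP'$ is a path once the matching is added on $C$. The constants of the request depend only on $\gamma$.
\end{lemma}

\begin{proof}
Let $m=m_0$. Choose $h-1$ vertices of $W$ one at a time to continue $P$ without creating a bad set. Choose $h-1$ more to precede $P'$ in the same way. Each step has at least $\alpha|W|$ choices, and we obtain two ordered cliques of $H$. Complete them to an $m$-tuple from $W$ that induces a template. By the pigeonhole principle, $\Omega(n^m)$ of these tuples induce the same labelled template $R$.

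Lemma~\ref{lm:strong} gives a word in $R$ leading from the first clique to the second, of length at most some $b=b(m_0)$. Its lifts to the $b$-boxes from Lemma~\ref{lm:box}, together with its defects, form the request.
\end{proof}

\subsection{The Absorbing Lemma}
Our goal is the following statement.

\begin{lemma}[Absorbing Lemma]\label{lm:abs}
There is $\beta\in(0,\alpha)$ such that a.a.s.\ $H\cup\G(n,p)$ contains a family $\cP$ of $O(1)$ disjoint paths, on at most $\alpha n/2$ vertices, with this property. For every $X\subseteq V\setminus V(\cP)$ with $|X|\le\beta n$, the set $V(\cP)\cup X$ can be partitioned into paths with the same pairs of ends as those of $\cP$.
\end{lemma}

In Case A we can afford only boundedly many connections and absorbers that use random edges. Most of the joining and absorbing must therefore be done inside $H$.

\begin{dfn}
A path $P$ in $H$ is \emph{$c$-closed} if there are at least $cn^h$ ordered $h$-sets $Z$ for which $PZ$ and $ZP$ are both paths in $H$.

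A \emph{$q$-absorber} is a family $\cP$ of disjoint paths together with a set of other vertices, which it \emph{serves}. For every set $X$ of $q$ served vertices, $V(\cP)\cup X$ must have a partition into paths with the same pairs of ends as those of $\cP$.
\end{dfn}

\begin{lemma}\label{lm:closed}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $\cP$ be a family of disjoint $c$-closed paths inside a set $X$ with $|X|\le c^2n/(20h)$. They can be joined into at most $3/c$ disjoint paths of $H$, using at most $h|\cP|$ further vertices, none in $X$.
\item There is $c_0>0$ such that, if $|W|\ge(1-\alpha)n$, then every $v\in W$ lies on a $c_0$-closed path in $W$ with $2h$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call two paths adjacent if they share at least $c^2n^h/5$ of the tuples $Z$. By inclusion--exclusion, any $\lceil2/c\rceil$ paths include two adjacent ones. So a smallest partition of this auxiliary graph into graph paths has at most $3/c$ parts, since one endpoint from each part gives an independent set. For consecutive $P,P'$ in a part, insert a shared tuple to form $PZP'$. This can be done greedily, because at most $2h|X|n^{h-1}\le c^2n^h/10$ tuples meet $X$ or an earlier tuple.

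(b) There are $\Omega(n^h)$ ordered $h$-sets $(S,z)$ in $W-v$ for which $S+v$ and $S+z$ are cliques. Take a $2$-box with $\Omega(n^h)$ extensions, and split it into two tuples $(S,z)$ and $(S',z')$. Then $SvS'z'$ is a path, and every extension can be used as $Z$.
\end{proof}

\begin{lemma}\label{lm:lattice}
Every template has two words, both beginning and ending with the same state, such that the second has one more letter $1$ than the first and equally many of every other letter.
\end{lemma}

\begin{proof}
Give each arc of $\Gamma$ the vector in $\mathbb Z^m$ counting the letters it appends. Let $\mathcal L$ be the subgroup generated by the sums along closed directed walks. It contains the indicator $\mathbf 1_Q$ of each $h$-clique $Q$. So, modulo $\mathcal L$, an arc into $(T,y)$ has vector $\mathbf e_y$. By Lemma~\ref{lm:strong}, the sum along a walk from a fixed state to $S$ defines a potential $\pi(S)\in\mathbb Z^m/\mathcal L$.

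Any two states $(x,T)$ and $(x',T)$ have a common out-neighbour by~\eqref{eq:key}, so they have the same potential. It follows that $\pi(T,y)=\pi(y,T)+\mathbf e_y$ for all $y\in N(T)$. Rotating a state $S$ through $h-1$ steps gives $\mathbf 1_S\in\mathcal L$. If $Q$ is an $h$-clique containing $1$, then $\mathbf e_1=\mathbf 1_Q-\mathbf 1_{Q-1}\in\mathcal L$.

Write $\mathbf e_1$ as a signed sum of closed walks. Take a closed walk through all states. Inserting the negative terms into it gives the first word, and inserting the positive terms gives the second.
\end{proof}

\begin{lemma}\label{lm:gadget}
There are constants $b',q$ such that for every $\eta>0$ there is $c>0$ as follows. Let $Y\subseteq W\subseteq V$ with $|Y|\ge\eta n$ and $|W|\ge(1-\alpha)n$.
\begin{enumerate}[label=\upshape(\alph*)]
\item There is a request in $W$, with members of size at most $b'$ and density at least $c$, each member of which becomes a $1$-absorber serving $cn$ vertices of $Y$ once the matching is added.
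\item In Case A, $H[W]$ contains a $q$-absorber on at most $b'$ vertices that serves $cn$ vertices of $Y$ and whose paths are $c$-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=m_0$ and let $t$ be large in terms of $m$. Some labelled template $R$ is induced by $\Omega(n^m)$ tuples in $Y\times W^{m-1}$. Consider a $t$-box $(U_1,\dots,U_m)$ with $\Omega(n^m)$ extensions. The first entries of these extensions form a set $Y'\subseteq Y$ of size $\Omega(n)$. Every tuple in $(U_1\cup Y')\times U_2\times\dots\times U_m$ induces $R$. The absorbers will serve $Y'$.

(a) Take the words constructed in Lemma~\ref{lm:lattice}. Insert into both many turns round every $h$-clique of $R$, which adds no defects. Then each letter has as many places outside the defects and the ends as we wish. Let $C$ be a lift of the first word to the box. For any $v\in Y'$, lift the second word onto $V(C)+v$, keeping the ends and sending its defects to vertices of $C$ outside the defects of the first word. Use the same assignment of places for all $C$ and $v$. The defects of the two words then form one matching on $C$, independent of $v$. By Lemma~\ref{lm:box}, the lifts $C$ over all such boxes form a request.

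(b) Subtracting rational perfect fractional tilings of $R$ and $R-1$ gives integers $a_Q$ with $\sum_Qa_Q\mathbf 1_Q=q\mathbf e_1$, where $Q$ runs over the $h$-cliques. We may use the same $q\ge1$ for all templates on $[m]$. Put $s=2+\max|a_Q|$. For each $Q$, lift the word that goes $s$ times round $Q$, choosing these lifts disjointly in the box. With any $q$ vertices of $Y'$, the same vertices can be redistributed into paths going $s+a_Q$ times round $Q$, with the first and last turns unchanged. Restricting the extensions of the box to the coordinates in $Q$ shows that each path is $c$-closed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:abs}]
Let $\eta\ll c_0,\alpha,1/b,1/b'$, take $c$ from Lemma~\ref{lm:gadget}, and let $\beta\ll c,\eta$.

We select absorbers by the following procedure with target $N$. Let $W$ be the set of unused vertices, and let $Y$ consist of those served by fewer than $N$ of the absorbers selected in this run. While $|Y|\ge\eta n$, select another absorber by Lemma~\ref{lm:gadget}. Each step raises $\sum_v\min\{N,\text{number of absorbers serving }v\}$ by at least $cn$. So there are at most $N/c$ steps. Call the vertices of the final set $Y$ \emph{exceptional}.

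In Case B, run the procedure for $1$-absorbers with $N=\beta n$. Cover the exceptional vertices by disjoint paths using Lemma~\ref{lm:closed}(b), and join all paths into one by Lemma~\ref{lm:conn}. This uses $O(\eta n)\le\alpha n/2$ vertices and at most $n$ requests, so Lemma~\ref{lm:req} applies. Each remaining vertex is served by $\beta n$ absorbers, and $X$ can be absorbed greedily.

In Case A, run the procedure for $q$-absorbers with $N=2\beta n$, and then for $1$-absorbers with $N=\lceil2q/c\rceil$. Only the second run makes requests, and their number is bounded. Join the paths of the $q$-absorbers into at most $3/c$ paths by Lemma~\ref{lm:closed}(a). Then cover the at most $2\eta n$ exceptional vertices by disjoint $c_0$-closed paths, skipping those already used, and join these into at most $3/c_0$ paths. We have $O(1)$ paths on at most $\alpha n/2$ vertices.

Given $X$, absorb $q$ vertices at a time. There are at most $2\beta n/c$ of the $q$-absorbers, and each vertex of $X$ is always served by at least $\beta n$ unused ones. So, as long as $2q/c$ vertices remain, some unused $q$-absorber serves $q$ of them. The fewer than $2q/c$ vertices left at the end go into distinct $1$-absorbers.
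\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We keep the setting of Section~\ref{sec:abs}, and first cover most vertices by few paths.

\begin{lemma}\label{lm:cover}
Fix $\beta>0$ and an integer $K\ge2$, and let $|W|\ge(1-\alpha)n$. In Case A, all but $\beta n$ vertices of $W$ can be covered by $O(1)$ disjoint paths of $H[W]$. In Case B, if $\epsilon\le1/(2kK)$, then a.a.s.\ they can be covered by disjoint paths of $(H\cup\G(n,p))[W]$ with $hK$ vertices each.
\end{lemma}

\begin{proof}
We begin with a fact for Case B. Fix $c>0$. Suppose that $V_1,\dots,V_h$ are disjoint and that $cn^h/2$ tuples in their product have no bad set, except possibly the first $k$ entries. By Lemma~\ref{lm:box}, there are $\Omega(n^{hK})$ sequences going $K$ times round $V_1,\dots,V_h$ inside a box. Such a sequence is a path if the random $k$-graph contains the tight path $F$ formed by its vertices in $V_1\cup\dots\cup V_k$. Any $e\ge1$ edges of $F$ span at least $e+2$ vertices, so $\Phi_F=\Omega(n^{2-\epsilon kK})=\Omega(n^{3/2})$. By Lemma~\ref{lm:janson} and a union bound over at most $(h+1)^n$ choices, a.a.s.\ such a path exists for all these $V_1,\dots,V_h$.

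Now let $\xi\ll1/m\ll\beta$. The $m$-subsets of $W$ that induce templates form an $m$-graph of density at least $1-\beta/10$. The weak hypergraph regularity lemma~\cite{Chung} partitions all but $\xi n$ vertices of $W$ into equal clusters, whose number is bounded, at least $1/\xi$, and divisible by $m$. All but a $\xi$ fraction of the $m$-sets of clusters are \emph{regular}: passing to subsets of relative size at least $\xi$ changes the density by at most $\xi$. At most a $\beta/3$ fraction of the $m$-sets of clusters are irregular or have density below $1/2$. Grouping the clusters at random, we find disjoint regular $m$-sets of density at least $1/2$ that cover all but $\beta n/2$ vertices of $W$.

Consider one such $m$-set. Suppose that the uncovered parts $V_1,\dots,V_m$ of its clusters have equal size, at least a $\xi$ fraction of a cluster. Then $cn^m$ tuples in their product induce the same labelled template $R$, for a constant $c>0$. Take a perfect fractional tiling of $R$ with values $a_Q/q$, where the $a_Q$ are integers and $q$ depends only on $m$. Let $\ell=K\lfloor c'n\rfloor$, with $c'\ll c,1/q,1/K$.

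For each tile $Q$ with $a_Q>0$ in turn, cover exactly $a_Q\ell$ new vertices in each $V_i$ with $i\in Q$. Throughout, at least $cn^h/2$ uncovered tuples in $\prod_{i\in Q}V_i$ induce $R[Q]$. So this can be done with one path in Case A, by Lemma~\ref{lm:long}, and with $a_Q\ell/K$ paths in Case B, by the first paragraph. Every $V_i$ loses exactly $q\ell$ vertices. After boundedly many repetitions, less than a $\xi$ fraction of each cluster is uncovered.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dich}(a) and~\ref{main}(iii)]
These are Cases A and B. We may assume that $\G(n,p)$ contains three independent copies $G_1,G_2,G_3$ of $\G(n,p/3)$.

Lemma~\ref{lm:abs}, applied with $G_1$, gives $\beta$ and $\cP$. Let $1/K\ll\alpha\beta/b$ and $\epsilon=1/(2kK)$. Choose a set $W_0$ of $\beta n/2$ vertices outside $\cP$ such that each $(k-1)$-set forms a bad set with at most $(d-2\alpha)|W_0|$ of them; a random choice works. Then every subset of $W_0$ of size at least $(1-\alpha)|W_0|$ is rich.

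By Lemma~\ref{lm:cover} with $G_2$, cover all but $\beta n/2$ vertices of $V\setminus(V(\cP)\cup W_0)$. Together with $\cP$, we have $O(1)$ paths in Case A and at most $n/K$ in Case B. Connect them cyclically through unused vertices of $W_0$, using Lemmas~\ref{lm:conn} and~\ref{lm:req} with $G_3$. This takes at most $bn/K\le\alpha|W_0|$ vertices, so the unused part of $W_0$ stays rich. At most $\beta n$ vertices lie outside the resulting cycle, and $\cP$ absorbs them.
\end{proof}

Parts (i) and (ii) of Theorem~\ref{main} now follow from Theorems~\ref{thm:dich}(a) and~\ref{thm:tau}.

\begin{proof}[Proof of Theorem~\ref{thm:dich}(b)]
Choose $\beta>0$ with $\delta+\beta<\tau$. There are arbitrarily large $k$-graphs of codegree at least $(\delta+\beta)n$ with weights $w$, of sum zero, for which every $h$-clique has positive weight. Delete the $\beta n$ heaviest vertices to obtain $H$, which has codegree at least $\delta n$. Let $M$ be the largest weight in $H$.

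Since $\delta>1-1/D$, each vertex of $H$ lies in an $h$-clique of $H$. So $M>0$ and all weights exceed $-hM$. The total weight of $H$ is at most $-\beta nM$. Hence every family of disjoint $h$-cliques in $H$ misses at least $\beta n/h$ vertices. If adding $a$ edges creates the $r$th power of a tight Hamilton cycle, then cutting it into blocks of $h$ vertices gives such a family missing at most $h(a+1)$ vertices. Thus $a\ge\beta n/h^2-1$.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

For $2\le r<r_0$ and $\alpha\le1/(hD)$, our only general bound is Theorem~\ref{main}(iii). By Theorem~\ref{thm:dich}, extending part (i) to all $r\ge2$ is equivalent to a positive answer to the following question, in which no randomness remains.

\begin{question}
Is $\tau(k,r)\le1-1/D$ for all $k\ge3$ and $r\ge2$?
\end{question}

A positive answer has a Tur\'an-type consequence. Take a $K_h^{(k)}$-free $k$-graph on slightly more than $(1-1/h)n$ vertices, and add further vertices lying in all possible edges until there are $n$. The result has no perfect fractional tiling by $h$-cliques. So $\tau\le1-1/D$ implies that the codegree Tur\'an density of $K_h^{(k)}$ is at most $1-h/((h-1)D)$. This is below de Caen's bound $1-1/D$ on the ordinary Tur\'an density~\cite{dC}; see~\cite{GKPW} for the state of that problem when $h=k+1$.

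For $k=3$ and $r=2$, the value $1-1/D=2/3$ would be optimal. Falgas-Ravry and Zhao~\cite{FZ} constructed $3$-graphs of codegree $2n/3-O(1)$ with a vertex $x$ in no $4$-clique. If $n^3p$ grows slowly enough, then a.a.s.\ the random edges are disjoint and avoid $x$. But a segment $a,b,c,x,d$ of a squared cycle would need both $abc$ and $bcd$ to be random edges. Thus the codegree from which any unbounded number of random edges suffices lies between $2n/3$ and $0.735n$.

\end{document}
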